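\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Log-star round distributed domination on disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that on disk graphs with arbitrary radii, given without a geometric
representation, minimum dominating set and maximum independent set can be
approximated within a factor $1\pm\eps$ in $\Oof(\log^* n)$ deterministic
rounds of the LOCAL model. The dependence on $n$ is optimal. Such
algorithms were known for two subclasses, planar graphs and unit disk
graphs. Ours applies to all unweighted covering and packing instances whose
incidence graph excludes a fixed induced minor.

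\keywords{Dominating set \and Independent set \and LOCAL algorithm \and
Disk graphs \and Induced minors.}
\end{abstract}

\section{Introduction}

A set of vertices of a graph is \emph{dominating} if it meets every closed
neighborhood, and \emph{independent} if it spans no edge. A \emph{disk
graph} is the intersection graph of finitely many disks in the plane. Disks
of equal radius give the \emph{unit disk graphs}, the basic model of a
wireless network, in which a dominating set serves as a set of cluster
heads. Arbitrary radii model devices of different ranges. By Koebe's circle
packing theorem, disk graphs also include all planar graphs.

Finding a minimum dominating set or a maximum independent set is NP-hard
already on unit disk graphs~\cite{CCJ}. Sequential approximation is well
understood. Both problems have a PTAS on disk graphs~\cite{EJS,GP}, and
more generally on intersection graphs of \emph{pseudo-disks}, that is,
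Jordan regions in general position whose boundaries pairwise cross at most
twice~\cite{CH,RR}.

\medskip
We consider the two problems in the LOCAL model. The input graph is also
the communication network, its $n$ vertices have unique identifiers, and in
each round every vertex may send an arbitrary message to each neighbor.
Only rounds are counted. The vertices know nothing about positions or radii.

On general graphs, a constant factor approximation of a minimum dominating
set takes $\Omega(\sqrt{\log n/\log\log n})$ rounds~\cite{KMW}. For fixed
$\eps>0$, both problems can be approximated within $1\pm\eps$ in
$\Oof(\log n)$ randomized rounds~\cite{CL} and in polylogarithmically many
deterministic rounds~\cite{GKM,RG}. Much faster algorithms come from two
separate lines of work.

The first line uses sparsity. Czygrinow et al.~\cite{CHW} gave
$(1\pm\eps)$-approximations in $\Oof(\log^* n)$ rounds on planar graphs.
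Lenzen et al.~\cite{LPW} approximated planar domination within a constant
factor in a constant number of rounds. This was extended to excluded
topological minors by Czygrinow et al.~\cite{CHWW} and to bounded expansion
by Kublenz, Siebertz and Vigny~\cite{KSV}, see also~\cite{HKOSV}. Nearly
optimal ratios for constant round algorithms were recently obtained by
Amiri and Siebertz~\cite{AS} and by Picavet~\cite{Pic}. All these classes
exclude large cliques.

The second line uses \emph{bounded growth}: every ball of constant radius
has bounded independence number. The maximal independent set algorithm of
Schneider and Wattenhofer~\cite{SW}, combined with the schemes of Kuhn et
al.~\cite{KNMW}, gives $(1\pm\eps)$-approximations in $\Oof(\log^* n)$
rounds on unit disk graphs, and on disk graphs whose radii differ by a
bounded factor. On unit disk graphs no deterministic algorithm achieves a
constant factor for either problem in $o(\log^* n)$
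rounds~\cite{CHW,LW}. Classes of bounded growth exclude large induced
stars. Outside the two lines, Konrad and Zamaraev~\cite{KZ} gave an
$\Oof(\log^* n)$-round scheme for independent sets in chordal graphs.

Disk graphs contain both large cliques and large induced stars. To our
knowledge it has remained open whether the results for planar and unit disk
graphs extend to them, and for neither problem was a constant factor known
in $o(\log n)$ rounds. We settle this question.

\begin{theorem}\label{thm:disks}
For every $\eps>0$ there is a deterministic LOCAL algorithm that, on every
$n$-vertex intersection graph of disks or pseudo-disks, computes in
$\Oof_\eps(\log^* n)$ rounds a dominating set of size at most $1+\eps$
times the minimum and an independent set of size at least $1-\eps$ times
the maximum.
\end{theorem}

With the lower bounds above, the deterministic complexity of both problems
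is thus $\Theta(\log^* n)$ for every fixed ratio other than $1$.

Geometry enters the proof only once. An \emph{instance} is a bipartite
graph whose sides are called \emph{clients} and \emph{servers}, in which
every client has a neighbor. A \emph{cover} is a set of servers containing
a neighbor of every client. A \emph{packing} is a set of clients no two of
which have a common neighbor. An \emph{induced minor} of a graph is
obtained by deleting vertices and contracting edges.

\begin{theorem}\label{thm:main}
For every graph $H$ and every $\eps>0$ there is a deterministic LOCAL
algorithm that, on every $n$-vertex instance excluding $H$ as an induced
minor, computes in $\Oof_{H,\eps}(\log^* n)$ rounds a
$(1+\eps)$-approximate minimum cover and a $(1-\eps)$-approximate maximum
packing.
\end{theorem}

Our starting point is the algorithm of Kublenz et al.~\cite{KSV}, which
develops ideas of~\cite{CHWW,LPW}. It has two parts. First, few vertices
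have a neighborhood that is expensive to cover, since many would form a
dense shallow minor. Second, every other vertex of large degree builds
short \emph{domination sequences}. There are few choices for each entry,
and a long sequence would exhibit a forbidden biclique. Both arguments
count vertices, and a large clique defeats them.

We carry out both parts with packing numbers in place of vertex counts. The
algorithm has three phases.

\begin{enumerate}
\item We set aside the \emph{hubs}, the clients with a large packing
nearby. There may be many hubs, but their own packing number is small
(Lemma~\ref{lem:hubs}). After $\Oof(\log^* n)$ repetitions a \emph{core} of
bounded growth remains, and the hubs are sorted into classes according to
their growth (Lemma~\ref{lem:classes}).
\item We cover the classes. Clients build \emph{witness sequences} of
constant length, with few essentially different choices for each entry.
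Clients linked by similar sequences cannot spread far, as they would form
the excluded induced minor (Lemma~\ref{lem:diameter}), so they can elect a
leader. The number of rounds does not depend on the growth, and all classes
together cost only a small fraction of the optimum.
\item We cut the core into blocks of bounded diameter and solve each block
exactly.
\end{enumerate}

\section{Preliminaries}

Identifiers are non-negative integers bounded by a polynomial in $n$, and
the vertices know $n$ (a polynomial upper bound suffices). Logarithms are
binary. Two vertex sets of a graph \emph{touch} if they intersect or are
joined by an edge.

Let $K_h^{(1)}$ be the complete graph $K_h$ with every edge subdivided
once. It contains every graph on at most $h$ vertices as an induced minor,
so it suffices to prove Theorem~\ref{thm:main} for $H=K_h^{(1)}$ with
$h\ge3$. Unless stated otherwise, constants depend only on $h$.

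\begin{tcolorbox}
\begin{tabular}{ll}
$G$ & : an instance excluding $K_h^{(1)}$ as an induced minor.\\
$X$, $Y$ & : its clients and its servers.\\
$\Gamma$ & : the \emph{conflict graph} on $X$, joining clients with a
common neighbor.\\
$\tau(U)$ & : the least number of servers covering $U\subseteq X$.\\
$\nu(U)$ & : the largest size of a packing contained in $U\subseteq X$.\\
$N_U^r[x]$ & : the ball of radius $r$ around $x$ in $\Gamma[U]$.\\
$g(U)$ & : the \emph{growth} of $U$, defined as
$\max_{x\in U}\nu(N_U^2[x])$.
\end{tabular}
\end{tcolorbox}

We put $g(\emptyset)=0$ and $N_U[Z]=\bigcup_{x\in Z}N_U^1[x]$. Packings are
the independent sets of $\Gamma$. The functions $\tau$, $\nu$ and $g$ are
monotone under inclusion, $\nu$ is subadditive, and $\nu\le\tau$. One round
in $\Gamma$ takes two rounds in $G$.

We will exhibit induced minors in the following form. An \emph{$h$-frame}
in a graph consists of non-empty connected vertex sets $A_a$, for
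$a\in\{1,\dots,h\}$, and $A_e$, for the two-element sets
$e\subseteq\{1,\dots,h\}$, such that $A_a$ touches $A_e$ whenever $a\in e$,
and no other two of these sets touch.

\begin{lemma}\label{lem:frame}
Neither $G$ nor $\Gamma$ contains an $h$-frame. In particular, $\Gamma$
excludes $K_h^{(1)}$ as an induced minor.
\end{lemma}
\begin{proof}
Suppose that $G$ contains a frame. For $e=\{a,b\}$, replace $A_e$ by the
interior of a shortest path from $A_a$ to $A_b$ in
$G[A_a\cup A_e\cup A_b]$. This interior is non-empty, connected, contained
in $A_e$, and disjoint from but adjacent to both $A_a$ and $A_b$.
Contracting all sets and deleting all other vertices gives $K_h^{(1)}$, a
contradiction.

For $A\subseteq X$ let $A^+$ consist of $A$ and all servers adjacent to
$A$. If $A$ is connected in $\Gamma$, then $A^+$ is connected in $G$. Two
sets $A,B$ touch in $\Gamma$ if and only if $A^+,B^+$ touch in $G$. So a
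frame in $\Gamma$ would give one in $G$. Finally, the branch sets of an
induced minor $K_h^{(1)}$ form a frame. \qed
\end{proof}

The only geometric fact we need is a theorem of Raman and Ray~\cite{RR},
which they prove for the larger class of non-piercing regions. Let
$\mathcal U$ be a finite family of pseudo-disks, and let $\mathcal Y$ be a
finite family of pseudo-disks or a finite set of points. Then there is a
planar graph on $\mathcal U$, called a \emph{support}, in which for every
$y\in\mathcal Y$ the members of $\mathcal U$ meeting $y$ induce a connected
(possibly empty) subgraph.

\begin{lemma}\label{lem:geometry}
Consider an instance whose clients are a family of pseudo-disks, whose
servers are a family of pseudo-disks or a set of points, and in which
adjacency means intersection. It excludes as an induced minor the graph $F$
obtained from $K_5$ by subdividing every edge six times.
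\end{lemma}
\begin{proof}
Suppose that $(M_v)_{v\in V(F)}$ are the branch sets of such an induced
minor. Let $U$ be the set of clients in these sets, and let $Q$ be a planar
support on $U$. Let $\hat M_v$ be the set of clients of $U$ that lie in
$M_v$ or are adjacent to a server of $M_v$. This set is non-empty, since
$v$ is not isolated in $F$. It is connected in $Q$, since $M_v$ is
connected. If $v,v'$ are adjacent in $F$, then $\hat M_v$ and $\hat M_{v'}$
intersect. If $v,v'$ have distance at least $3$, then the two sets are
disjoint.

For a vertex $a$ of $K_5$, let $A_a$ be the union of the sets $\hat M_v$
with $\dist_F(a,v)\le2$. For a subdivided edge $a,u_1,\dots,u_6,b$, let
$A_{ab}=\hat M_{u_2}\cup\dots\cup\hat M_{u_5}$. These sets are connected in
$Q$, the set $A_{ab}$ meets $A_a$ and $A_b$, and all other pairs are
disjoint. The sets $A_a$, together with a shortest path from $A_a$ to $A_b$
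in each $Q[A_{ab}]$, form a $K_5$-minor of the planar graph $Q$. \qed
\end{proof}

The next two lemmas show that in a set of growth $k$, covering a ball of
constant radius takes a number of servers polynomial in $k$.

\begin{lemma}\label{lem:growth}
If $g(U)\le k$, then $\nu(N_U^r[x])\le k^r$ for all $x\in U$ and $r\ge0$.
\end{lemma}
\begin{proof}
This is clear for $r=0$. If $I$ is a maximal packing in $N_U^r[x]$, then
$N_U^{r+1}[x]\subseteq\bigcup_{y\in I}N_U^2[y]$, and hence
$\nu(N_U^{r+1}[x])\le k|I|$. \qed
\end{proof}

\begin{lemma}\label{lem:dsw}
There is an integer constant $d$ with $\tau(U)\le(2\nu(U))^d$ for all
$U\subseteq X$.
\end{lemma}
\begin{proof}
Ding, Seymour and Winkler~\cite{DSW} proved the following for hypergraphs
with non-empty edges. Let $\lambda\ge2$, and suppose that there are no
$\lambda+1$ edges of which every two share a vertex lying in none of the
others. Then the transversal number $\tau$ and the matching number $\nu$
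satisfy
\[\tau\le 11\lambda^2(\lambda+\nu+3)\binom{\lambda+\nu}{\lambda}^2 .\]
Apply this to the neighborhoods in $G$ of the clients of $U$. We may take
$\lambda=h-1$, as $h$ such edges would give an induced $K_h^{(1)}$ in $G$.
For fixed $h$ the bound is a polynomial in $\nu$. \qed
\end{proof}

\begin{example}
Represent a planar graph with large induced stars by touching disks, and
replace every disk by $t\ge2$ copies. The resulting disk graph has large
growth and contains $K_{t,t}$. Every neighborhood is dominated by a single
other vertex, so the first phase of~\cite{KSV} selects nothing. Here one
could merge twins, but if the copies are moved and resized individually,
there need not be any twins.
\end{example}

\section{Ranges and hubs}

For $U\subseteq X$ let $G_U=G[U\cup Y]$. The distance of two clients in
$G_U$ is twice their distance in $\Gamma[U]$.

\begin{definition}
Let $\rho\ge1$ be an integer. A \emph{$\rho$-range} of $U$ is the set of
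clients at distance at most $\rho$ in $G_U$ from a \emph{center} $z$, where
$z\in Y$ if $\rho$ is odd and $z\in U$ if $\rho$ is even.
\end{definition}

The $1$-ranges are cliques of $\Gamma$, and the $2r$-ranges are the balls
$N_U^r[z]$. Two clients at distance at most $r$ in $\Gamma[U]$ lie in a
common $r$-range, centered at the middle of a walk of length $2r$ between
them in $G_U$.

Although $G$ may be dense, its ranges define sparse graphs. This takes the
place of the bound on the density of shallow minors in~\cite{KSV}. The
exchange of paths in the proof is familiar from bounds on the VC-dimension
of balls~\cite{CEV}, and the use of a subdivided clique follows~\cite{KL}.

\begin{lemma}\label{lem:delaunay}
There is a constant $c_0$ such that for all $S\subseteq U\subseteq X$ and
all $\rho\ge1$, at most $c_0|S|$ two-element sets have the form $R\cap S$
for a $\rho$-range $R$ of $U$.
\end{lemma}
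\begin{proof}
Let $F$ be the graph on $S$ whose edges are these sets. Distances are taken
in $G_U$. For every edge $f$ of $F$ fix the center $z_f$ of a range
defining it. Let $P_f$ be the vertex set of two shortest paths from $z_f$
to the ends of $f$.

We claim that $P_f$ and $P_{f'}$ do not touch if $f\cap f'=\emptyset$.
Otherwise there are vertices $p$ on the path from $z_f$ to some $x\in f$
and $p'$ on the path from $z_{f'}$ to some $x'\in f'$ with
$\dist(p,p')\le1$. By symmetry assume $\dist(z_f,p)\le\dist(z_{f'},p')$.
Then
\[\dist(z_f,x')\le\dist(z_{f'},p')+1+\dist(p',x')\le\rho+1 .\]
As $G$ is bipartite, $\dist(z_f,x')$ has the parity of $\rho$, so it is at
most $\rho$. Hence $x'\in f$, a contradiction.

By Mader's theorem~\cite{Mad}, a graph of sufficiently large average degree
contains a subdivision of any fixed graph. So if $c_0$ is large and $F$ has
more than $c_0|S|$ edges, then $F$ contains a subdivision of $K_h$ in which
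every edge has become a path with at least three edges. Let $A_a$ be the
union of the sets $P_f$ over the edges $f$ of this subdivision at the
branch vertex $a$. Let $A_e$ be the union of the sets $P_f$ over the edges
of the path for $e$, except its first and last edge. By the claim these
sets form an $h$-frame in $G$, contradicting Lemma~\ref{lem:frame}. \qed
\end{proof}

The sampling argument of Clarkson and Shor~\cite{CS} extends this to larger
intersections. Put $c=6c_0+1$.

\begin{lemma}\label{lem:pairs}
Let $S\subseteq U\subseteq X$, let $\rho\ge1$, and let $s\ge2$ be real. At
most $cs|S|$ ordered pairs in $S\times S$ lie in a common $\rho$-range $R$
of $U$ with $|R\cap S|\le s$.
\end{lemma}
\begin{proof}
Form $S'$ by keeping each element of $S$ independently with probability
$1/s$. If $x\neq x'$ lie in such a range $R$, then $R\cap S'=\{x,x'\}$ with
probability at least $s^{-2}(1-1/s)^{s-2}\ge1/(3s^2)$. By
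Lemma~\ref{lem:delaunay}, the expected number of two-element sets
$R\cap S'$ is at most $c_0|S|/s$. So there are at most $3c_0s|S|$ unordered
pairs of distinct elements. We count each of them twice and add the $|S|$
pairs $(x,x)$. \qed
\end{proof}

We now prove our counterpart of Lemma~1 of~\cite{KSV}. The comparison with
an optimal packing is in the spirit of Pinchasi's proof that every family
of pseudo-disks has a member with few disjoint neighbors~\cite{Pin}.

\begin{lemma}\label{lem:hubs}
Let $r\in\{1,2\}$, let $\Delta,k,\omega\ge1$ be reals, and put
$\ell=\log(2\Delta)$. Suppose that $g(U)\le\Delta$ and that $\nu(R)\le k$
for every $r$-range $R$ of $U$. Then the set of \emph{hubs}
$M=\{x\in U:\nu(N_U^r[x])>\omega^2\}$ satisfies
\[\nu(M)\le\frac{9c^2k\ell^2}{\omega}\,\nu(U).\]
\end{lemma}
\begin{proof}
Give the hubs weight $\omega$ and the other clients of $U$ weight $1$. Let
$B\subseteq U$ be a packing of maximum weight, and let $I=B\cap M$.
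Comparing $B$ with a largest packing in $M$ gives
\begin{equation}\label{eq:weight}
\nu(M)\le |I|+|B|/\omega .
\end{equation}
For $y\in U$ put $T(y)=B\cap N_U^r[y]$. Then $|T(y)|\le\Delta$.

Fix $x\in I$ and a packing of size greater than $\omega^2$ in $N_U^r[x]$.
Each of its members $y$ has $x\in T(y)$. There are at most $\ell$ powers of
two in $[1,\Delta]$. Hence for one of them, say $s=s(x)$, this packing has
a subset $J$ with $|J|\ge\omega^2/\ell$ and $s\le|T(y)|<2s$ for all
$y\in J$. Let $Z_x=\bigcup_{y\in J}T(y)$. We show that $Z_x$ is large.

The set $Z_x$ contains $B\cap N_U[J]$, so $(B\setminus Z_x)\cup J$ is a
packing. By the choice of $B$, we get $|J|\le\omega|Z_x|$. Next, there are
at least $s|J|$ pairs $(y,z)$ with $y\in J$ and $z\in T(y)$, and each lies
in a common $r$-range. Since $J$ and $Z_x$ are packings, every $r$-range
contains at most $2k$ elements of $J\cup Z_x$. Lemma~\ref{lem:pairs} gives
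\[s|J|\le2ck\,(|J|+|Z_x|)\le4ck\omega\,|Z_x|,
\qquad\text{and so}\qquad |Z_x|\ge\frac{s\,\omega}{4ck\ell}.\]

Now fix $s$ and let $I_s=\{x\in I:s(x)=s\}$. Every pair $(x,z)$ with
$x\in I_s$ and $z\in Z_x$ lies in a $2r$-range $N_U^r[y]$ that contains
fewer than $2s$ elements of $B$. Lemma~\ref{lem:pairs}, this time with
$S=B$, yields
\[|I_s|\cdot\frac{s\,\omega}{4ck\ell}\le\sum_{x\in I_s}|Z_x|\le2cs|B| .\]
Summing over the at most $\ell$ values of $s$, we obtain
$|I|\le8c^2k\ell^2|B|/\omega$. The lemma follows from~\eqref{eq:weight} and
$|B|\le\nu(U)$. \qed
\end{proof}

\begin{tcolorbox}
For real $q\ge1$ we \emph{prune} a set $U\subseteq X$ in two steps:
\[U'=\{x\in U:\nu(N^1_U[x])\le q^2\},\qquad
U\langle q\rangle=\{x\in U':\nu(N^2_{U'}[x])\le q^6\}.\]
After a constant number of rounds, a client knows for all $q$ at once
whether it belongs to $U\langle q\rangle$. We put $C=18c^2$.
\end{tcolorbox}

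\begin{corollary}\label{cor:prune}
Let $\Delta\ge1$ and $g(U)\le\Delta$. Then
\[g(U\langle q\rangle)\le q^6\qquad\text{and}\qquad
\nu(U\setminus U\langle q\rangle)\le\frac{C\log^2(2\Delta)}{q}\,\nu(U).\]
If $q^2\ge\Delta$, then $U\langle q\rangle=U$.
\end{corollary}
\begin{proof}
The first and last claims follow from the definition. For the second, apply
Lemma~\ref{lem:hubs} to $U$ with $(r,k,\omega)=(1,1,q)$ and to $U'$ with
$(r,k,\omega)=(2,q^2,q^3)$, and add the bounds. The second application is
valid because the $2$-ranges of $U'$ are the sets
$N^1_{U'}[x]\subseteq N^1_U[x]$ with $x\in U'$. \qed
\end{proof}

So one pruning takes the growth from $\Delta$ to a power of $\log\Delta$
at a small loss. The first phase of the algorithm iterates this. It also
records for each removed client how large $q$ would have had to be to keep
it.

\begin{lemma}\label{lem:classes}
For all $\delta>0$ and $q_*\ge1$ there is $k\ge2$ such that in
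$\Oof(\log^* n)$ rounds we can partition $X$ into a \emph{core} $X_0$ with
$g(X_0)\le k$ and \emph{classes} $U$, each with a label $q_U\ge q_*$ known
to its members, so that $g(U)\le q_U^{12}$ for every class and
\[\sum_U q_U^{1/4}\,\nu(U)\le\delta\,\nu(X).\]
\end{lemma}
\begin{proof}
We work in stages. A stage starts with a set $V\subseteq X$ and a bound
$\Delta\ge g(V)$ known to everyone. Initially $V=X$ and $\Delta=n$. Put
\[\ell=\log(2\Delta),\qquad q_0=(C\ell^2)^2,\qquad q_{j+1}=q_j^2,\qquad
\Delta'=q_0^6 .\]
Choose $k\ge2$ so large that every $\Delta>k$ satisfies $q_0\ge q_*$,
$\ell\ge\max(2,4/\delta)$ and $\log(2\Delta')\le\ell/2$. If $\Delta\le k$,
we stop with $X_0=V$.

Otherwise $V\langle q_0\rangle$ enters the next stage with the bound
$\Delta'$. Every other $x\in V$ finds the least $j\ge0$ with
$x\in V\langle q_{j+1}\rangle$ and joins the class $V_j$ of this stage,
which has label $q_j$. Thus
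$V_j\subseteq V\langle q_{j+1}\rangle\setminus V\langle q_j\rangle$. By
Corollary~\ref{cor:prune}, we have $g(V_j)\le q_j^{12}$ and
\[\nu(V_j)\le\frac{\sqrt{q_0}}{q_j}\,\nu(X)\le q_j^{-1/2}\,\nu(X).\]
Since $q_0^{1/4}\ge\ell\ge2$, the stage contributes at most
$\sum_jq_j^{-1/4}\nu(X)\le2\nu(X)/\ell$ to the sum in the statement. The
value of $\ell$ at least halves from each stage to the next, and it is at
least $4/\delta$ in the last stage that creates classes. The total is
therefore at most $\delta\nu(X)$.

A stage takes a constant number of rounds and replaces $\ell$ by a number
that is both $\Oof(\log\ell)$ and at most $\ell/2$. So there are
$\Oof(\log^* n)$ stages. \qed
\end{proof}

\section{Finding servers}

By Lemma~\ref{lem:classes} we can afford $q^{1/4}\nu(U)$ servers for a
class $U$ of growth $q^{12}$. The number of rounds must not depend on $q$,
which rules out a direct use of the algorithms for bounded growth. We first
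achieve a ratio polynomial in the growth and then lower the exponent.

Symmetry is broken by the next lemma. Its procedure is a version of one
phase of the algorithm of Schneider and Wattenhofer~\cite{SW}, which builds
on Cole and Vishkin~\cite{CV}. We give a proof because we need the
witnesses in item~3.

\begin{lemma}\label{lem:thin}
In any graph $F$ we can compute in $\Oof(\log^* n)$ rounds disjoint vertex
sets $W,R$ and for every $v\in R$ a \emph{witness} $w(v)\in V(F)$ such that
\begin{enumerate}
\item $W$ is independent,
\item $W\cup R$ is dominating, and
\item $\dist_F(v,w(v))\le2$, and $\{w(v)\}$ does not touch the component of
$F[R]$ that contains $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_0=V(F)$, and let $\chi_0(v)$ be the identifier of $v$. Given $V_i$
and $\chi_i$, let $R_i$ be the set of $v\in V_i$ that have no neighbor
$u\in V_i$ with $\chi_i(u)<\chi_i(v)$. Obtain $V_{i+1}$ from $V_i$ by
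removing $R_i$ and its neighbors. Every $v\in V_{i+1}$ picks a neighbor
$p_i(v)\in V_i$ minimizing $\chi_i$, so $\chi_i(p_i(v))<\chi_i(v)$. Let
$\chi_{i+1}(v)$ be the highest bit position, counted from $0$, at which
these two numbers differ. The number $\chi_i(v)$ has a $1$ at this
position.

Each step replaces the largest value by at most its logarithm. After
$\Oof(\log^* n)$ steps all values are $0$, and then $R_i=V_i$. Put $W=R_0$
and $R=\bigcup_{i\ge1}R_i$. Items 1 and 2 are immediate.

No edge joins two different sets $R_i$, and adjacent vertices of $R_i$ have
the same value $\chi_i$. So a component $K$ of $F[R]$ lies in one set $R_i$
with $i\ge1$, and $\chi_i$ has a constant value $j$ on $K$. For
$u\in V_{i-1}$ let $\varphi(u)=\lfloor\chi_{i-1}(u)/2^j\rfloor$. For
$v\in K$, the number $\varphi(v)$ is odd,
$\varphi(p_{i-1}(v))=\varphi(v)-1$, and every neighbor $u\in V_{i-1}$ of
$v$ has $\varphi(u)\ge\varphi(v)-1$. It follows that $\varphi$ has a
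constant odd value $a$ on $K$, and that no $u\in V_{i-1}$ with
$\varphi(u)<a-1$ touches $K$.

Let $v\in K$ and $u=p_{i-1}(v)$. If $u\notin V_i$, let $w(v)$ be a vertex
of $R_{i-1}$ equal or adjacent to $u$. It does not touch $V_i\supseteq K$.
If $u\in V_i$, then $\chi_i(u)\ge j$ because $v\in R_i$. Equality is
impossible, as $\varphi(u)=a-1$ is even. So $\chi_i(u)>j$, and
$w(v)=p_{i-1}(u)$ satisfies $\varphi(w(v))<\varphi(u)=a-1$. Again $w(v)$
does not touch $K$. \qed
\end{proof}

Fix $U\subseteq X$. Until Corollary~\ref{cor:poly}, all distances are taken
in $\Gamma[U]$. Put $m=17\binom h2$ and $U_0=U$. Given $U_i$, let $F_i$ be
the graph on $U_i$ that joins clients at distance at most $4$. For
$i=1,\dots,m$ we apply Lemma~\ref{lem:thin} to $F_{i-1}$ and denote its
output $W,R,w$ by $W_i,U_i,w_i$. This takes $\Oof(\log^* n)$ rounds.

Each $W_i$ is a packing, and every client of $U$ is within distance $4m$ of
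$W_1\cup\dots\cup W_m\cup U_m$. The set $U_m$ may still be very large.

\begin{definition}
The \emph{witness sequence} of $v\in U_m$ is
$(w_0(v),w_1(v),\dots,w_m(v))$, where $w_0(v)=v$. Two clients
$v,v'\in U_m$ are \emph{similar} if $\dist(w_i(v),w_i(v'))\le2$ for all
$0\le i\le m$. A \emph{group} is a connected component of the graph on
$U_m$ that joins similar clients.
\end{definition}

We show that groups have bounded diameter and that there are few of them.

\begin{lemma}\label{lem:diameter}
Any two clients of a group have distance less than $20h2^m$.
\end{lemma}
\begin{proof}
Let $K$ be a group. It is connected in $F_m$, so for every $i$ it lies in
one component $K_i$ of $F_i$, and $K_0\supseteq\dots\supseteq K_m$. For
$1\le i\le m$ let $Z_i=\{w_i(v):v\in K\}$. By item~3 of
Lemma~\ref{lem:thin}, we have $Z_i\subseteq K_{i-1}$ and
$\dist(Z_i,K_i)\ge5$. Therefore
\begin{equation}\label{eq:apart}
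\dist(Z_i,Z_j)\ge5\qquad\text{for } i\ne j .
\end{equation}
By the definition of similarity, each $N_U[Z_i]$ is connected in $\Gamma$.

For $v\in K$ and $1\le i\le m$ fix a path $P_i(v)$ of length at most $8$ in
$\Gamma[U]$ from $v$ to $w_i(v)$. Say that distinct indices $i,j$
\emph{interfere} at $v$ if $\dist(P_i(v),Z_j)\le2$ or
$\dist(P_j(v),Z_i)\le2$. By~\eqref{eq:apart}, each vertex of $P_i(v)$ is
within distance $2$ of at most one set $Z_j$, and for its last vertex this
set is $Z_i$. So at most $8m$ pairs interfere at $v$. By Tur\'an's theorem
there is a set $J(v)$ of $m/17=\binom h2$ indices no two of which interfere
at $v$.

Suppose that $u,u'\in K$ have distance at least $20h2^m$. Along a chain of
similar clients from $u$ to $u'$, the distance from $u$ changes by at most
$2$ in each step. So for every $t=0,\dots,h2^m$, some client of $K$ has
distance $20t$ or $20t+1$ from $u$. Among these we find $v_1,\dots,v_h$, at
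pairwise distance at least $19$, that have the same set $J(v_a)=J$. Fix a
bijection $e\mapsto i(e)$ from the two-element subsets of $\{1,\dots,h\}$
to $J$, and put
\[A_a=\bigcup_{e\ni a}V(P_{i(e)}(v_a)),\qquad A_e=N_U[Z_{i(e)}].\]
All these sets are connected, and $A_a$ meets $A_e$ if $a\in e$. If
$a\notin e$, then $\dist(A_a,Z_{i(e)})\ge3$ by the choice of $J$, so $A_a$
and $A_e$ do not touch. The sets $A_e$ do not touch each other
by~\eqref{eq:apart}. Neither do the sets $A_a$, since
$A_a\subseteq N_U^8[v_a]$. We have found an $h$-frame in $\Gamma$,
contradicting Lemma~\ref{lem:frame}. \qed
\end{proof}

Hence every client of $U_m$ learns its whole group in a constant number of
rounds.

\begin{tcolorbox}
The set $A(U)$ of \emph{leaders} consists of $W_1\cup\dots\cup W_m$ and the
client of least identifier in each group. Every client of $U$ is within
distance $L=4m+20h2^m$ of a leader.
\end{tcolorbox}

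\begin{lemma}\label{lem:leaders}
If $k\ge2$ and $g(U)\le k$, then
$|A(U)\cap Z|\le k^{11m}\,\nu(N_U[Z])$ for every $Z\subseteq U$.
\end{lemma}
\begin{proof}
Fix a maximal packing $I$ in $U$, and for every $x\in U$ a client
$\pi(x)\in I\cap N_U^1[x]$. These are not computed. The \emph{type} of
$v\in U_m$ is $(\pi(w_0(v)),\dots,\pi(w_m(v)))$. Clients of the same type
are similar, so leaders of different groups have different types.

For $v\in Z\cap U_m$, the first entry of the type lies in $I\cap N_U[Z]$.
Each further entry is an element of $I$ within distance $10$ of the first,
which leaves at most $k^{10}$ choices by Lemma~\ref{lem:growth}. Adding the
$m$ packings $W_i\cap Z$, we count at most
$(k^{10m}+m)\,\nu(N_U[Z])\le k^{11m}\nu(N_U[Z])$ leaders in $Z$. \qed
\end{proof}

Put $b=11m+(L+1)d$, with $d$ from Lemma~\ref{lem:dsw}.

\begin{corollary}\label{cor:poly}
If $k\ge2$ and $g(U)\le k$, then we can cover $U$ with at most $k^b\nu(U)$
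servers in $\Oof(\log^* n)$ rounds, independently of $k$.
\end{corollary}
\begin{proof}
Every leader $x$ selects a minimum cover of $N_U^L[x]$. By
Lemmas~\ref{lem:growth} and~\ref{lem:dsw}, its size is at most
$(2k^L)^d\le k^{(L+1)d}$. By Lemma~\ref{lem:leaders}, there are at most
$k^{11m}\nu(U)$ leaders. \qed
\end{proof}

To lower the exponent we prune again, now with a small parameter. What
survives a pruning has small growth and is cheap to cover. What is removed
has a much smaller packing number, and a constant number of repetitions
makes it negligible.

\begin{lemma}\label{lem:small}
There is a constant $q_*$ with the following property. Given $q\ge q_*$ and
$U\subseteq X$ with $g(U)\le q^{12}$, we can cover $U$ with at most
$q^{1/4}\nu(U)$ servers in $\Oof(\log^* n)$ rounds, independently of $q$.
\end{lemma}
\begin{proof}
Let $p=q^{1/(48b)}$ and $t=1152b^2$. Choose $q_*$ so that all $q\ge q_*$
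satisfy
\[p\ge2,\qquad C\log^2(2q^{12})\le\sqrt p,\qquad tq^{1/8}+1\le q^{1/4}.\]
Put $V_0=U$ and $V_{i+1}=V_i\setminus V_i\langle p\rangle$ for $0\le i<t$.
In a constant number of rounds this partitions $U$ into
$V_0\langle p\rangle,\dots,V_{t-1}\langle p\rangle$ and $V_t$. We cover
each part using Corollary~\ref{cor:poly}.

Each $V_i\langle p\rangle$ has growth at most $p^6$ and takes at most
$p^{6b}\nu(U)=q^{1/8}\nu(U)$ servers. All $V_i$ have growth at most
$q^{12}$, so Corollary~\ref{cor:prune} gives
$\nu(V_{i+1})\le\nu(V_i)/\sqrt p$. Hence
$\nu(V_t)\le p^{-t/2}\nu(U)=q^{-12b}\nu(U)$, and $V_t$ takes at most
$q^{12b}\nu(V_t)\le\nu(U)$ servers. The total is at most
$(tq^{1/8}+1)\nu(U)$. \qed
\end{proof}

\section{Cutting up the core}

It remains to treat the core $X_0$, whose growth is at most a constant
$k\ge2$. We compute the leaders $A(X_0)$ and assign every client of $X_0$
to its nearest leader in $\Gamma[X_0]$, breaking ties by the identifiers of
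the leaders. The resulting \emph{cells} are connected and have radius at
most $L$. Let $Q$ be obtained from $\Gamma[X_0]$ by contracting the cells.
One round in $Q$ takes a constant number of rounds in $\Gamma$.

By Lemma~\ref{lem:frame}, the graph $Q$ excludes $K_h^{(1)}$ as an induced
minor. The leaders of adjacent cells have distance at most $2L+1$, so $Q$
has maximum degree at most $k^{11m+2L+2}$ by Lemmas~\ref{lem:growth}
and~\ref{lem:leaders}. As in Corollary~\ref{cor:poly}, there are at most
$k^{11m}\nu(X)$ cells, and each has a cover of size at most $k^{(L+1)d}$.
Thus, for every $\eta>0$ and every set $Z$ of at most $\eta|V(Q)|$ cells,
\begin{equation}\label{eq:cells}
\sum_{S\in Z}\tau(S)\le\eta\,k^b\,\nu(X).
\end{equation}

We cut $Q$ by a distributed version of the greedy partition of Hassidim et
al.~\cite{HKNO}.

\begin{lemma}\label{lem:cut}
For all $\Delta\ge1$ and $0<\eta\le1$ there is $s$ with the following
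property. If $Q$ has maximum degree at most $\Delta$ and excludes
$K_h^{(1)}$ as an induced minor, then in $\Oof_{\Delta,\eta}(\log^* n)$
rounds we can compute a set $Z$ of at most $\eta|V(Q)|$ vertices such that
every component of $Q-Z$ has at most $s$ vertices.
\end{lemma}
\begin{proof}
Korhonen and Lokshtanov~\cite{KL} proved that a graph $F$ excluding a fixed
induced minor has a balanced vertex separator of size
$\Oof(\sqrt{|E(F)|}\cdot\log|V(F)|)$. So every $N$-vertex induced subgraph
of $Q$ has one of size $\Oof_\Delta(N^{2/3})$. Put $\theta=\eta/2$. By the
recursion of Lipton and Tarjan~\cite{LT}, there is $s=s(h,\Delta,\eta)$
such that every $N$-vertex induced subgraph of $Q$ falls into components of
size at most $s$ after deleting at most $\theta N/(4\Delta)$ vertices.

Initially all vertices are \emph{active}. A non-empty connected set $P$ of
active vertices is \emph{good} if $|P|\le s$ and $P$ has at most
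$\theta|P|$ active neighbors outside $P$. Using Linial's
algorithm~\cite{Lin}, color $Q$ with a constant number of colors so that
distinct vertices of the same color have distance more than $2s$. This
takes $\Oof_{\Delta,\eta}(\log^* n)$ rounds.

A \emph{pass} treats the colors one after another. Every vertex of the
current color that lies in a good set chooses one such set $P$, puts the
active neighbors of $P$ outside $P$ into $Z$, and deactivates both $P$ and
these neighbors. Vertices of one color deactivate disjoint sets, so they
can act simultaneously.

Suppose that $N$ vertices are active when a pass starts, and decompose the
active subgraph as in the first paragraph. At most $\theta N/4$ edges join
the components to the deleted vertices, so the components that are not good
contain at most $N/4$ vertices. At most $N/4$ vertices were deleted. Hence
there are at least $N/(2s)$ good components. Each of them loses an active
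vertex during the pass, for otherwise it would stay good and its vertices
would act. So a pass deactivates at least $N/(2s)$ vertices.

After $\lceil2s\ln(1/\theta)\rceil$ passes at most $\theta|V(Q)|$ vertices
are active, and we add them to $Z$. The components of $Q-Z$ are the chosen
good sets, and $|Z|\le2\theta|V(Q)|$. \qed
\end{proof}

\begin{tcolorbox}
A \emph{block} is the union of the cells in a component of $Q-Z$. Blocks
have diameter at most $s(2L+1)$ in $\Gamma$, and no server has neighbors in
two different blocks.
\end{tcolorbox}

\section{The algorithm}

Let $0<\eps\le1$ and $\delta=\eps/2$, and take $q_*$ from
Lemma~\ref{lem:small}.

\begin{enumerate}
\item Partition $X$ into the core and the classes by
Lemma~\ref{lem:classes}. Let $k$ be the constant of that lemma.
\item Cover all classes in parallel by Lemma~\ref{lem:small}. Let $D_1$ be
the set of selected servers.
\item Form the cells of the core and apply Lemma~\ref{lem:cut} with
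$\eta=\delta/k^b$. Let $D_2$ be the union of minimum covers of the cells in
$Z$. Let $D_3$ be the union of minimum covers of the blocks, and let $P$ be
the union of maximum packings of the blocks. Return the cover
$D_1\cup D_2\cup D_3$ and the packing $P$.
\end{enumerate}

\begin{proof}[of Theorem~\ref{thm:main}]
Each phase takes $\Oof_{h,\eps}(\log^* n)$ rounds. Every client lies in a
class, in a cell of $Z$, or in a block, so we return a cover.
Lemmas~\ref{lem:classes} and~\ref{lem:small} give $|D_1|\le\delta\nu(X)$,
and~\eqref{eq:cells} gives $|D_2|\le\delta\nu(X)$. Since no server has
neighbors in two blocks, $|D_3|\le\tau(X)$. Hence the cover has size at
most $\tau(X)+\eps\nu(X)\le(1+\eps)\tau(X)$.

For the same reason, $P$ is a maximum packing in the union of the blocks.
The clients outside the blocks are covered by $D_1\cup D_2$, so any packing
contains at most $|D_1|+|D_2|\le\eps\nu(X)$ of them. Therefore
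$|P|\ge(1-\eps)\nu(X)$. \qed
\end{proof}

The computation of $P$ never refers to the servers. It can be run on the
network $\Gamma$ alone, with $n=|X|$.

\begin{proof}[of Theorem~\ref{thm:disks}]
Disks can be enlarged slightly into general position without changing their
intersection graph, so it suffices to treat pseudo-disks.

For domination, every vertex simulates a client and a server, and the
client of $u$ is adjacent to the server of $v$ if $u$ and $v$ are equal or
adjacent. The covers of this instance are the dominating sets. The instance
is represented by the given pseudo-disks and a slightly perturbed copy of
them, so Lemma~\ref{lem:geometry} and Theorem~\ref{thm:main} apply.

For independence, let the clients be the pseudo-disks, and let the servers
be one point from each non-empty intersection of at most two of them.
Lemma~\ref{lem:geometry} applies again, and the conflict graph is the input
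graph. We compute $P$ on this graph. The points are needed only in the
analysis. \qed
\end{proof}

\section{Conclusion}

Approximating dominating sets and independent sets on disk graphs and
pseudo-disk graphs takes $\Theta(\log^* n)$ deterministic rounds, as it
does on unit disk graphs. The arguments of Kublenz et al.~\cite{KSV} for
sparse graphs have counterparts in these dense classes once neighborhoods
are measured by their packing numbers, and all that is required is an
excluded induced minor in the incidence graph.

The method does not extend as it stands to all graphs that exclude an
induced minor. For example, $K_{t,t}$ is an intersection graph of segments
in which every vertex has $t$ independent neighbors, so the conclusion of
Lemma~\ref{lem:hubs} fails for it when $t$ is large. We do not know whether
Theorem~\ref{thm:disks} holds for string graphs, for balls in three
dimensions, or with vertex weights.

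We have not optimized the dependence on $\eps$, and the algorithm uses
large messages and exact local optimization. It would be interesting to
obtain the same number of rounds with messages of $\Oof(\log n)$ bits.

\end{document}
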